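\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Fais}{\mathsf{Fais}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\LRS}{\mathsf{Lrs}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
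\newcommand{\bSpec}{\operatorname{\mathbf{Spec}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title[The comparison theorem in tensor categories]{A short proof of the comparison theorem for schemes in tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Coulembier's theorem that the geometric and the functorial definitions of schemes in a tensor category agree. One lemma on descent of open subsets handles the Zariski and the fpqc topology together, and removes the additional assumptions from the fpqc case.
\end{abstract}

\maketitle

\section*{Introduction}

We simplify the proof of the main theorem of Coulembier's paper \cite{Co2}, which compares two notions of scheme in a symmetric tensor category $\cC$. The theory in that paper does for categories such as the higher Verlinde categories of \cite{BEO} what super geometry does for super vector spaces. It has since been used to construct homogeneous spaces in \cite{CS1}, and it is now known to apply to all higher Verlinde categories, see \cite{CFNO}.

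The standing hypothesis is that the topology on the prime spectrum of each commutative algebra $A$ is generated by the non-vanishing loci of its invariants $f\in A^0$. The spectrum then becomes a locally ringed space with the usual universal property \cite[Theorem~4.2.1]{Co2}, and schemes are obtained by gluing spectra. The comparison theorem \cite[Theorem~5.5.1]{Co2} makes three assertions. The functor of points is fully faithful on schemes. Its essential image consists of the faisceaux for the Zariski topology of To\"en and Vaqui\'e \cite{TV} which have an open cover by representable functors. Finally, one may use the fpqc topology instead, provided that $\cC$ is also maximally nilpotent ({\bf MN}) and geometrically reductive ({\bf GR}). We prove both theorems in full, and we obtain the last assertion without assuming {\bf MN} or {\bf GR}.

Once spectra are available, the part of the comparison theorem which is not formal is that the functor of points of a scheme is a faisceau. In \cite{Co2}, which contains the only earlier proof known to us, this is shown separately for the two topologies. The Zariski case depends on a local description of finitely presented flat epimorphisms \cite[Proposition~3.1.5]{Co2}. The fpqc case \cite[Proposition~4.2.6]{Co2} takes three steps, for a faithfully flat morphism $A\to B$. First, $\Spec(B\otimes_AB)$ is shown to surject onto the fibre product of the spectra. Next, $\Spec A$ is shown to be a quotient space of $\Spec B$, by appeal to the classical proof in \cite{DG}. These facts are then combined with a construction of coequalisers of locally ringed spaces. The first step uses {\bf MN} and {\bf GR} to produce ordinary residue fields. In a general tensor category the analogues of fields are the simple algebras, and these need not even be absolutely flat, see \cite{CS2}.

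Our observation is that the points of the fibre product need not be studied at all. If an open subset $D(J)\subset\Spec B$ has the same preimage under both projections from $\Spec(B\otimes_AB)$, then $B_f\otimes_AB/J=0$ for each invariant $f$ in $J$. Flatness then shows at once that $D(J)$ comes from $\Spec A$. This is Lemma~\ref{LemKey}, and it leads directly to the fpqc property of schemes. As no additional assumption has been made, the Zariski property is a special case. The proof therefore needs no residue fields, no analysis of flat epimorphisms and no general colimits of locally ringed spaces. We also construct the structure sheaf on $\Spec A$ itself, so that quasi-coherent sheaves on $\Spec A^0$ and their transport to $\Spec A$ are not needed either.

The use of the kernel of $A\to B/J$ together with flat base change goes back to Grothendieck \cite[VIII, \S4]{SGA1}. Our contribution is to apply it directly to the descent condition, and to base the whole theorem on the result. For descent at the level of lattices of ideals in tensor triangular geometry, see \cite{BCH}. The remaining steps adapt classical arguments from \cite[VIII, \S5]{SGA1}, \cite[I, \S1]{DG} and \cite[Chapters~I and~VI]{EH}, and we write them out. Related comparison theorems appear in \cite{Ve} for monoids, in \cite{Lo} for semirings, and in \cite{JPV} for abstract spectra, where the sheaf condition refers to open rather than flat covers.

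In Section~\ref{SecPrel} we prove the commutative algebra that we use. Section~\ref{SecFais} introduces faisceaux and contains the descent lemma. In Section~\ref{SecGeo} we construct spectra and descend morphisms. The comparison theorem is Theorem~\ref{ThmMain} in Section~\ref{SecSch}, after which we recover its consequence for the relative schemes of \cite{TV}. No result of \cite{Co1} or \cite{Co2} is assumed.

\section{Preliminaries}\label{SecPrel}

\subsection{Tensor categories}

\subsubsection{}
We fix a field $k$ and a {\bf tensor category} $\cC$ over $k$. Thus $\cC$ is an essentially small $k$-linear abelian rigid symmetric monoidal category, with $\End(\unit)=k$ and with all objects of finite length. We work in the Grothendieck category $\Ind\cC$, where $\otimes$ is exact and preserves colimits. The objects of $\cC$ are compact in $\Ind\cC$, and every ind-object is the union of its subobjects in $\cC$. In particular, the functor of invariants $M\mapsto M^0:=\Hom(\unit,M)$ preserves limits and filtered colimits.

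Ind-objects, topological spaces and index sets are taken in a fixed universe.

\subsection{Commutative algebra}
The two lemmata in this section are known, see \cite{Co1}. We include their proofs.

\subsubsection{}
An {\bf algebra} is a commutative algebra in $\Ind\cC$, and algebras form the category $\Alg\cC$. For an algebra $A$, the commutative $k$-algebra $A^0\simeq\End_A(A)$ acts on all $A$-modules. For an ideal $I<A$ we write $f\in I$ to mean $f\in I^0$. Given $A\to B$, we keep the name $f$ for the image of $f$ in $B^0$, and we write $BI$ for the ideal generated by the image of $I$. The morphism is {\bf (faithfully) flat} if $B\otimes_A-$ is (faithful and) exact on $A$-modules.

A proper ideal $\fp$ is {\bf prime} if, for ideals $I$ and $J$, the inclusion $IJ\subset\fp$ forces $I\subset\fp$ or $J\subset\fp$. Maximal ideals and preimages of primes are prime, and $\fp^0$ is prime in $A^0$. The primes form a space $\Spec A$, whose open subsets are
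$$D(I)\;=\;\{\fp\mid I\not\subset\fp\}.$$
We put $D(f)=D(Af)$, so that $D(fg)=D(f)\cap D(g)$. The preimage of $D(I)$ under $\Spec B\to\Spec A$ is $D(BI)$. The space $\Spec A$ is $T_0$, since for $\fp\not\subset\fq$ the set $D(\fp)$ contains $\fq$ but not $\fp$.

An algebra is {\bf local} if it has exactly one maximal ideal. A morphism of local algebras is {\bf local} if the preimage of the maximal ideal is the maximal ideal.

\subsubsection{}
Let $S\subset A^0$ be multiplicative and let $M$ be an $A$-module. The localisation $S^{-1}M$ is the filtered colimit of copies of $M$ along multiplication by elements of $S$. Hence localisation is exact, and
$$S^{-1}M\;=\;S^{-1}A\otimes_AM,\qquad (S^{-1}M)^0\;=\;S^{-1}(M^0).$$
Moreover, $S^{-1}A$ is initial among the $A$-algebras in which the elements of $S$ are invertible. We write $M_f$ if $S$ consists of the powers of $f$, and $M_{\fp}$ if $S=A^0\setminus\fp^0$.

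\begin{lemma}\label{LemBasic}
Let $A$ be an algebra.
\begin{enumerate}
\item Every proper ideal lies in a maximal ideal. The space $\Spec A$ is quasi-compact, and it is empty only if $A=0$.
\item An invariant $f\in A^0$ is invertible precisely when it lies in no maximal ideal of $A$.
\item If $f_1,\dots,f_n\in A^0$ generate the ideal $A$, then $A\to\prod_iA_{f_i}$ is faithfully flat.
\item If $A\to B$ is faithfully flat, then $A\to B\rightrightarrows B\otimes_AB$ is an equaliser.
\end{enumerate}
\end{lemma}
\begin{proof}
An ideal is proper if and only if it does not contain $1$. Since $\unit$ is compact, a filtered union of proper ideals is proper. Thus Zorn's lemma applies, and any family of ideals with sum $A$ has a finite subfamily with sum $A$. This gives part (1).

In part (2), an invertible $f$ clearly lies in no proper ideal. Conversely, if $f$ lies in no maximal ideal, then $Af=A$. The kernel $K$ of $f:A\to A$ then satisfies $K=KA=K(Af)=0$, so $f$ is an automorphism.

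In part (3), flatness is clear. Suppose that $M_{f_i}=0$ for all $i$, and take $N\subset M$ with $N\in\cC$. By compactness there is $m$ with $f_i^mN=0$ for all $i$. No prime contains every $f_i^m$, so $N\subset AN=\sum_iAf_i^mN=0$. Hence $M=0$.

For part (4) it suffices to check exactness after applying $B\otimes_A-$. This gives
$$0\to B\xrightarrow{d_0}B\otimes_AB\xrightarrow{d_1}B\otimes_AB\otimes_AB,$$
where $d_0=\id\otimes\eta$ and $d_1=\id\otimes\eta\otimes\id-\id\otimes\id\otimes\eta$, for $\eta:A\to B$. If $s$ denotes multiplication of the first two factors, then $sd_0=\id$ and $sd_1+d_0s=\id$.
\end{proof}

\subsection{The hypothesis}

\subsubsection{Hypothesis}\label{hypo}
For the rest of the paper we assume that
$$D(I)\;=\;\bigcup_{f\in I^0}D(f),\qquad\mbox{for every algebra $A$ and every ideal $I<A$.}$$
This is the standing hypothesis of \cite[1.3.1]{Co2}, in its second formulation. In particular, the sets $D(f)$ form a basis of $\Spec A$.

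\begin{lemma}\label{LemLocal}
For $\fp\in\Spec A$, the algebra $A_{\fp}$ is local. Its maximal ideal is generated by $\fp$ and has preimage $\fp$ in $A$.
\end{lemma}
\begin{proof}
Put $S=A^0\setminus\fp^0$. The ideal $S^{-1}\fp$ is proper, because $S^{-1}\fp^0\neq S^{-1}A^0$. Let $K<A_{\fp}$ be any proper ideal and let $I<A$ be its preimage. Then $I^0$ does not meet $S$, so $I\subset\fp$ by Hypothesis~\ref{hypo}. Localising the exact sequence $0\to I\to A\to A_{\fp}/K$ gives $K=S^{-1}I\subset S^{-1}\fp$. So $S^{-1}\fp$ is the only maximal ideal, and the case $K=S^{-1}\fp$ identifies its preimage.
\end{proof}

\section{Faisceaux and descent}\label{SecFais}

\subsection{Grothendieck topologies}

\subsubsection{}
We call a finite family $\{A\to B_i\}$ of algebra morphisms
\begin{enumerate}
\item an {\bf fpqc cover} if $A\to\prod_iB_i$ is faithfully flat;
\item a {\bf Zariski cover} if it is an fpqc cover and every $A\to B_i$ is a finitely presented flat epimorphism in $\Alg\cC$;
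\item a {\bf principal cover} if $B_i=A_{f_i}$, for invariants $f_i$ which generate the ideal $A$.
\end{enumerate}
Here $A\to B$ is finitely presented if $B$ is compact among $A$-algebras. The first two notions are those of \cite{TV} and \cite[\S3.1]{Co2}.

\subsubsection{}
Let $\Fun\cC$ be the category of functors $\Alg\cC\to\Set$. Such a functor $F$ is a {\bf faisceau} for a class of covers if
$$F(A)\;\to\;\prod_iF(B_i)\;\rightrightarrows\;\prod_{i,j}F(B_i\otimes_AB_j)$$
is an equaliser for every cover in the class. By its universal property, $A\to A_f$ is a finitely presented epimorphism. Principal covers are therefore Zariski covers, by Lemma~\ref{LemBasic}(3). So the faisceaux for the three classes form full subcategories
\begin{equation}\label{eqIncl}
\Fais\cC\;\subset\;\Fais_z\cC\;\subset\;\Fais_{\pr}\cC
\end{equation}
of $\Fun\cC$, in the order listed above.

\subsection{Open covers}

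\subsubsection{}
Put $\Phi_A=\Alg\cC(A,-)$. For $I<A$, let $\Phi_A^I\subset\Phi_A$ consist of the morphisms $A\to B$ with $BI=B$. A subfunctor of $F\in\Fun\cC$ is {\bf open} if its preimage under every morphism $\Phi_A\to F$ has the form $\Phi_A^I$. Open subfunctors $F_i\subset F$ form an {\bf open cover} if their preimages $\Phi_A^{I_i}$ always satisfy $\sum_iI_i=A$.

\begin{lemma}\label{LemExt}
Let $\{F_i\}$ be an open cover of $F\in\Fun\cC$, and let $G\subset F$ be given by $G(A)=\bigcup_iF_i(A)$. Every morphism $\tau:G\to E$ with $E\in\Fais_{\pr}\cC$ extends uniquely to $F$.
\end{lemma}
\begin{proof}
Take $a\in F(A)$, with corresponding ideals $I_i<A$. By Hypothesis~\ref{hypo} and quasi-compactness, there is a principal cover $\{A\to A_{f_j}\}$ with each $f_j$ in some $I_i$. The images $a_j\in F(A_{f_j})$ of $a$ then lie in $G$. The elements $\tau(a_j)$ are compatible, so they come from a unique $e\in E(A)$, and any extension must send $a$ to $e$.

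Two principal covers $\{f_j\}$ and $\{f'_l\}$ which take $a$ into $G$ give the same $e$, as one sees on the cover $\{f_jf'_l\}$. The assignment $a\mapsto e$ is natural since principal covers are stable under base change, and the trivial cover shows that it extends $\tau$.
\end{proof}

\subsection{Descent of open subsets}
For an algebra morphism $A\to B$ we consider the maps
$$\pi:\Spec B\to\Spec A\qquad\mbox{and}\qquad\pi_1,\pi_2:\Spec(B\otimes_AB)\to\Spec B.$$

\begin{lemma}\label{LemKey}
Assume that $A\to B$ is faithfully flat.
\begin{enumerate}
\item The map $\pi$ is surjective.
\item If $V\subset\Spec B$ is open and $\pi_1^{-1}(V)=\pi_2^{-1}(V)$, then $V=\pi^{-1}(U)$ for some open $U\subset\Spec A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part (1), take $\fp\in\Spec A$ and let $\kappa$ be the quotient of $A_{\fp}$ by its maximal ideal. The algebra $B\otimes_A\kappa$ is non-zero, so it has a prime. The preimage of this prime in $\kappa$ is zero, so its preimage in $B$ lies over $\fp$.

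For part (2), write $V=D(J)$ and let $I$ be the kernel of $A\to B/J$. We claim that $V$ equals $\pi^{-1}(D(I))=D(BI)$. Since $BI\subset J$, by Hypothesis~\ref{hypo} it is enough to show that $D(f)\subset D(BI)$ for every $f\in J^0$. A prime of $B_f\otimes_AB/J$ would give a point of $\pi_1^{-1}(V)$ outside $\pi_2^{-1}(V)$, so this algebra is zero. As $B_f$ is flat over $A$, we obtain
$$(B/BI)_f\;=\;B_f\otimes_AA/I\;\hookrightarrow\;B_f\otimes_AB/J\;=\;0.$$
Hence a power of $f$ lies in $BI$, as required.
\end{proof}

\section{Geometric realisations}\label{SecGeo}

\subsection{Locally ringed spaces}

\subsubsection{}
A {\bf locally ringed space} $\bY=(Y,\cO_Y)$ is a topological space with an $\Alg\cC$-valued sheaf whose stalks $\cO_{Y,y}$ are local. We write $\fm_y$ for their maximal ideals and put $\Gamma(\bY)=\cO_Y(Y)$. A morphism $\bY\to\bX$ consists of a continuous map $u:Y\to X$ and a morphism $u^\sharp:\cO_X\to u_\ast\cO_Y$ which is local on stalks. This defines the category $\LRS\cC$. Open subsets always carry the restricted sheaf.

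The invariants of $\cO_Y$ form a sheaf of ordinary rings, with stalks $\cO_{Y,y}^0$. For $f\in\Gamma(\bY)^0$, Lemma~\ref{LemBasic}(2) shows that
$$Y_f\;:=\;\{y\in Y\mid f\notin\fm_y\}$$
is the locus where the germ of $f$ is invertible. So $Y_f$ is open and $f$ is invertible in $\cO_Y(Y_f)$.

\subsubsection{}\label{Glue}
We use the following generalities on sheaves. They hold for sheaves with values in any complete category, see \cite[Chapitre~0, \S3.2 and \S3.3]{EGA}, and gluing along open subsets does not change stalks.
\begin{enumerate}
\item Fix a basis which is closed under finite intersections. Restriction is an equivalence from sheaves to those presheaves on the basis which satisfy the sheaf axiom for covers of basic open sets by basic open sets.
\item Morphisms of locally ringed spaces which are given on an open cover and agree on the overlaps glue uniquely.
\item Consider locally ringed spaces $U_i$, open subspaces $U_{ij}\subset U_i$ with $U_{ii}=U_i$, and isomorphisms $\theta_{ij}:U_{ij}\to U_{ji}$. Assume that $\theta_{ij}$ maps $U_{ij}\cap U_{il}$ onto $U_{ji}\cap U_{jl}$, and that $\theta_{jl}\theta_{ij}=\theta_{il}$ on $U_{ij}\cap U_{il}$. Then the $U_i$ form an open cover of a locally ringed space in which they overlap exactly according to the $\theta_{ij}$.
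\end{enumerate}

\subsection{Existence}
Together with Lemma~\ref{LemLocal}, the following is \cite[Theorem~4.2.1]{Co2}.

\begin{theorem}\label{ThmSpec}
Let $A$ be an algebra.
\begin{enumerate}
\item There is a locally ringed space $\bSpec A=(\Spec A,\cO_A)$ with $\cO_A(D(f))=A_f$ and with stalks $A_{\fp}$. In particular, $\Gamma(\bSpec A)=A$.
\item For every $\bY\in\LRS\cC$, taking global sections is a bijection
$$\LRS\cC(\bY,\bSpec A)\;\xrightarrow{\sim}\;\Alg\cC(A,\Gamma(\bY)).$$
\end{enumerate}
Thus $\bSpec:\Alg\cC\to(\LRS\cC)^{\mathrm{op}}$ is a fully faithful left adjoint of $\Gamma$.
\end{theorem}
\begin{proof}
If $D(g)\subset D(f)$, then $f$ lies in no prime of $A_g$, so it is invertible there and we have a unique $A$-algebra morphism $A_f\to A_g$. This makes $D(f)\mapsto A_f$ a presheaf on the basis.

Suppose that $D(f)=\bigcup_iD(g_i)$. No prime of $A_f$ contains all $g_i$, so every sufficiently large finite subfamily generates the ideal $A_f$. For such a subfamily, parts (3) and (4) of Lemma~\ref{LemBasic} say that
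$$A_f\;\to\;\prod_iA_{g_i}\;\rightrightarrows\;\prod_{i,j}A_{g_ig_j}$$
is an equaliser. Taking the limit over these subfamilies gives the same for the whole family. By \ref{Glue}(1) we obtain a sheaf $\cO_A$. Its stalk at $\fp$ is $\varinjlim_{f\notin\fp}A_f=A_{\fp}$, which is local by Lemma~\ref{LemLocal}. This proves part (1).

For part (2), take $\phi:A\to\Gamma(\bY)$ and let $u(y)\in\Spec A$ be the preimage of $\fm_y$ under $A\to\cO_{Y,y}$. Then $u^{-1}(D(f))=Y_f$, so $u$ is continuous. Since $f$ is invertible on $Y_f$, there are unique $A$-algebra morphisms $A_f\to\cO_Y(Y_f)$, and these define $u^\sharp$. The morphism $A_{u(y)}\to\cO_{Y,y}$ is local, because the maximal ideal of its source is generated by $u(y)$. So $(u,u^\sharp)$ is a morphism which induces $\phi$.

If $(v,v^\sharp)$ also induces $\phi$, then by locality and Lemma~\ref{LemLocal} the preimage of $\fm_y$ under $A\to A_{v(y)}\to\cO_{Y,y}$ is $v(y)$. Hence $v=u$, and $v^\sharp=u^\sharp$ by the uniqueness above.
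\end{proof}

\subsubsection{}\label{Points}
The {\bf functor of points} of $\bX\in\LRS\cC$ is
$$h_{\bX}\;=\;\LRS\cC(\bSpec-,\bX)\;\in\;\Fun\cC.$$
Theorem~\ref{ThmSpec} and its proof have three immediate consequences.
\begin{enumerate}
\item For $A\to B$, the morphism $\bSpec B\to\bSpec A$ is given by $\pi$ on points and by $A_f\to B_f$ over $D(f)$.
\item This morphism lands in $D(I)$ if and only if $BI=B$. So $h_{\bSpec A}=\Phi_A$ and $h_{D(I)}=\Phi_A^I$.
\item A morphism $\bY\to\bSpec A$ lands in $D(f)$ if and only if $f$ is invertible in $\Gamma(\bY)$. So $D(f)\simeq\bSpec A_f$, by the Yoneda lemma.
\end{enumerate}
By (2), an open cover $\{U_i\}$ of $\bX$ gives an open cover $\{h_{U_i}\}$ of $h_{\bX}$.

\subsection{Descent of morphisms}

\begin{prop}\label{PropFpqc}
If the underlying space of $\bX\in\LRS\cC$ is $T_0$, then $h_{\bX}\in\Fais\cC$.
\end{prop}
\begin{proof}
A finite product $\prod_iB_i$ has orthogonal idempotent invariants $e_i$ with sum $1$, and its spectrum is the disjoint union of the $D(e_i)\simeq\bSpec B_i$. So $h_{\bX}$ preserves finite products, and we only need to consider a single faithfully flat $A\to B$. Let $g:\bSpec B\to\bX$ be a morphism whose two pullbacks to $\bSpec(B\otimes_AB)$ agree. We show that it factors uniquely through $\bSpec A$.

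For each open $W\subset X$, Lemma~\ref{LemKey}(2) provides an open $U\subset\Spec A$ with $g^{-1}(W)=\pi^{-1}(U)$. The images under $g$ of two points in one fibre of $\pi$ thus lie in the same open sets, so they are equal. Since $\pi$ is surjective, we get $g=u\pi$ for a unique function $u:\Spec A\to X$. It is continuous, because $u^{-1}(W)=U$.

Next, the diagram of sheaves
$$\cO_A\;\to\;\pi_\ast\cO_B\;\rightrightarrows\;(\pi\pi_1)_\ast\cO_{B\otimes_AB}$$
is an equaliser. Indeed, over $D(f)$ this is Lemma~\ref{LemBasic}(4) for the faithfully flat morphism $A_f\to B_f$. It remains an equaliser after applying $u_\ast$, so $g^\sharp:\cO_X\to u_\ast\pi_\ast\cO_B$ factors through a unique $u^\sharp:\cO_X\to u_\ast\cO_A$.

Finally, take $\fp\in\Spec A$ and write $\fp=\pi(\fq)$. In $\cO_{X,u(\fp)}\to A_{\fp}\to B_{\fq}$, the second morphism and the composite are local. Hence so is the first.
\end{proof}

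\section{Schemes}\label{SecSch}

\subsection{Definitions}

\subsubsection{}
A {\bf $\cC$-scheme} is a locally ringed space which is covered by {\bf affine} open subspaces, meaning ones isomorphic to some $\bSpec A$. We write $\Sch\cC\subset\LRS\cC$ for the full subcategory of $\cC$-schemes. By \ref{Points}(3), open subspaces of $\cC$-schemes are $\cC$-schemes. Every $\cC$-scheme is $T_0$, as it has an open cover by $T_0$ spaces.

\subsubsection{}\label{Real}
The {\bf geometric realisation} $|F|$ of $F\in\Fun\cC$ is the colimit in $\LRS\cC$ of the spaces $\bSpec A$, indexed by the morphisms $\Phi_A\to F$. A cocone on this diagram with vertex $\bY$ is the same as a morphism $F\to h_{\bY}$. So $|F|$ is characterised by $\LRS\cC(|F|,\bY)\simeq\Nat(F,h_{\bY})$. We do not need to know in advance that it exists.

\subsection{Functor of points}
The following theorem contains all three parts of \cite[Theorem~5.5.1]{Co2}.

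\begin{theorem}\label{ThmMain}
Let $\cC$ be a tensor category for which Hypothesis~\ref{hypo} holds.
\begin{enumerate}
\item For $\bX\in\Sch\cC$ and $\bY\in\LRS\cC$, the map $\LRS\cC(\bX,\bY)\to\Nat(h_{\bX},h_{\bY})$ is bijective. In particular, $h:\Sch\cC\to\Fun\cC$ is fully faithful and $|h_{\bX}|\to\bX$ is an isomorphism.
\item For $F\in\Fun\cC$, the following are equivalent:
\begin{enumerate}
\item $F\simeq h_{\bX}$ for a $\cC$-scheme $\bX$;
\item $F$ lies in $\Fais\cC$ and has an open cover by representable functors;
\item $F$ lies in $\Fais_z\cC$ and has an open cover by representable functors;
\item $F$ lies in $\Fais_{\pr}\cC$ and has an open cover by representable functors.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For part (1), choose an affine open cover $\{U_i\}$ of $\bX$. By \ref{Glue}(2) and \ref{Points}(3) we have $h_{\bY}\in\Fais_{\pr}\cC$, so Lemma~\ref{LemExt} gives
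$$\Nat(h_{\bX},h_{\bY})\;\simeq\;\Nat\Big(\bigcup_ih_{U_i},\,h_{\bY}\Big).$$
By the Yoneda lemma, an element on the right is a family of morphisms $u_i:U_i\to\bY$ such that $u_i$ and $u_j$ agree after composition with every $\bSpec A\to U_i\cap U_j$. Since $U_i\cap U_j$ has an affine open cover, this just says that $u_i$ and $u_j$ agree on $U_i\cap U_j$. Such a family is the restriction of a unique morphism $\bX\to\bY$. The claim about $|h_{\bX}|$ now follows from \ref{Real}.

In part (2), (a) implies (b) by Proposition~\ref{PropFpqc} and \ref{Points}. By \eqref{eqIncl}, (b) implies (c) and (c) implies (d).

Assume (d), and write the open cover as $F_i=h_{U_i}$ with $U_i$ affine. For an open $W\subset U_i$ we regard $h_W$ as a subfunctor of $F$. As $F_j$ is open in $F$, by \ref{Points}(2) we have $F_i\cap F_j=h_{U_{ij}}$ for an open $U_{ij}\subset U_i$, where $U_{ii}=U_i$. Hence
$$h_{U_{ij}}\;=\;h_{U_{ji}}\qquad\mbox{and}\qquad h_{U_{ij}\cap U_{il}}\;=\;F_i\cap F_j\cap F_l.$$
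For open $W\subset U_i$ and $W'\subset U_j$, part (1) shows that an inclusion $h_W\subset h_{W'}$ inside $F$ is induced by a unique morphism $W\to W'$. The first equality therefore gives isomorphisms $\theta_{ij}:U_{ij}\to U_{ji}$. By the second equality and uniqueness, they satisfy the conditions in \ref{Glue}(3). Let $\bX$ be the $\cC$-scheme obtained by gluing.

An element of $h_{U_i}(A)$ and an element of $h_{U_j}(A)$ agree in $h_{\bX}(A)$ precisely when they correspond under $\theta_{ij}$, that is, when they agree in $F(A)$. So the union of the $h_{U_i}$ in $h_{\bX}$ is isomorphic to their union in $F$. By Lemma~\ref{LemExt}, this isomorphism and its inverse extend to morphisms $h_{\bX}\to F$ and $F\to h_{\bX}$. These are mutually inverse by the uniqueness in that lemma, which proves (a).
\end{proof}

\begin{remark}
In \cite{Co2}, the implication from (a) to (b) is proved for categories which are {\bf MN} and {\bf GR}. The auxiliary result used there, \cite[Lemma~4.3.5]{Co2}, applies to all locally ringed spaces. Proposition~\ref{PropFpqc} only treats $T_0$ spaces. This is enough for schemes, and it is what allows us to work with open subsets instead of points.
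\end{remark}

\subsection{Relative schemes}
For completeness we deduce the comparison with \cite{TV}, which is \cite[Remark~5.5.2]{Co2}. Nothing above depends on it, and we claim no simplification here. The proof of the lemma follows \cite[Proposition~3.1.5]{Co2} and \cite[Lemma~2.3.5]{Co1}.

\subsubsection{}\label{DefTV}
In the terminology of \cite[D\'efinitions~2.12 and~2.15]{TV}, a {\bf Zariski open} of $\Phi_A$ is the image in $\Fais_z\cC$ of $\bigsqcup_j\Phi_{B_j}\to\Phi_A$, for some family of finitely presented flat epimorphisms $A\to B_j$. A {\bf relative scheme} is an object $F\in\Fais_z\cC$ with representable subfunctors $F_i$ such that their preimages under every $\Phi_A\to F$ are Zariski opens, and $\bigsqcup_iF_i\to F$ is an epimorphism in $\Fais_z\cC$.

Consider ideals $I_j<A$ with sum $I$. Then $\Phi_A^I=h_{D(I)}$ lies in $\Fais_z\cC$ and has the open cover $\{\Phi_A^{I_j}\}$. By the uniqueness in Lemma~\ref{LemExt}, it follows that
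\begin{equation}\label{eqImage}
\mbox{the image of }\;\bigsqcup_j\Phi_A^{I_j}\to\Phi_A\;\mbox{ in }\Fais_z\cC\mbox{ is }\Phi_A^I.
\end{equation}

\begin{lemma}\label{LemEpi}
If $A\to B$ is a finitely presented flat epimorphism, then $\Phi_B=\Phi_A^I$ for some ideal $I<A$.
\end{lemma}
\begin{proof}
Let $I$ be generated by those $f\in A^0$ with $\Phi_{A_f}\subset\Phi_B$. As $\Phi_{A_f}=\Phi_A^{Af}$ and $\Phi_B\in\Fais_z\cC$, we have $\Phi_A^I\subset\Phi_B$ by \eqref{eqImage}. It remains to show that $BI=B$.

Take $\fq\in\Spec B$, with preimage $\fp$ in $A$. Then $A_{\fp}\to B_{\fq}$ is a flat local epimorphism. Let $M$ be a non-zero $A_{\fp}$-module and take $0\neq N\subset M$ with $N\in\cC$. Duality gives a non-zero module morphism $A_{\fp}\to M\otimes N^\vee$, so $A_{\fp}/A_{\fp}\fp$ is a subquotient of $M\otimes N^\vee$. The exact functor $B_{\fq}\otimes_{A_{\fp}}-$ does not annihilate this subquotient, so it does not annihilate $M$. Thus $A_{\fp}\to B_{\fq}$ is a faithfully flat epimorphism, and hence an isomorphism by Lemma~\ref{LemBasic}(4).

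By finite presentation, the $A$-algebra morphism $B\to B_{\fq}\simeq A_{\fp}$ factors through some $A_f$ with $f\notin\fp$. Then $f\in I$ and $f\notin\fq$. So no prime of $B$ contains $BI$.
\end{proof}

\begin{corollary}
The functor of points is an equivalence from $\Sch\cC$ to the category of relative schemes.
\end{corollary}
\begin{proof}
By Lemma~\ref{LemEpi} and \eqref{eqImage}, every Zariski open of $\Phi_A$ has the form $\Phi_A^I$. Conversely, by Hypothesis~\ref{hypo} and \eqref{eqImage}, $\Phi_A^I$ is the Zariski open given by the morphisms $A\to A_f$ with $f\in I^0$. So the two notions of openness agree.

A morphism of faisceaux is an epimorphism if and only if all its pullbacks to representable functors are. By \eqref{eqImage}, open subfunctors $F_i$ of $F\in\Fais_z\cC$ therefore give an epimorphism $\bigsqcup_iF_i\to F$ exactly when they form an open cover. Hence the relative schemes are the functors in Theorem~\ref{ThmMain}(2)(c).
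\end{proof}

\end{document}
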